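\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nd}{\noindent}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}

\title{{\bf q-Gamow States of arbitrary width:\\
line shape, maximal sharpness and detectability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plastino, Rocca and Zamora [Nucl. Phys. A {\bf 955} (2016) 16] predicted
a correction, of first order in $q-1$, to the Breit-Wigner distribution
of a state with complex momentum $p$. Their formula requires
$(q-1)Q^2\ll1$, where $Q=\Re(p)/\Im(p)$, and so it fails for narrow
resonances. We replace it by a line shape whose relative error is
bounded uniformly in the momentum and in the width. We prove that every
q-Breit-Wigner distribution obeys $|k|P(k)\le1+[2\pi(q-1)]^{-1/2}$, with
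optimal leading constant, so that a single sharp peak bounds $q-1$.
We also find, up to constant factors, the number of events that is
necessary and sufficient to detect $q>1$, both for known and for unknown
detector resolution. The predictions are Eqs. (\ref{pred1}),
(\ref{pred2}) and (\ref{pred3}).

\nd {\bf Keywords:} Gamow States, q-Gamow States, q-Breit-Wigner
distribution, Voigt profile.
\end{abstract}

\section{Introduction}

Many measured distributions have power-law tails and are fitted with the
q-exponential
\be
e_q(x)=[1+(1-q)x]^{1/(1-q)},
\ee
which reduces to $e^x$ as $q\to1$ \cite{tsallis}. Hadronic transverse
momentum spectra, for instance, give $q\simeq1.15$. The same function
solves the nonlinear Schr\"odinger equation of Nobre, Rego-Monteiro and
Tsallis \cite{nrt}.

Plastino and Rocca \cite{pr} used it to define q-Gamow states. They
expressed the momentum distribution of these states, the q-Breit-Wigner
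distribution, through an incomplete gamma function of complex argument.
Plastino, Rocca and Zamora \cite{prz} expanded the states to first order
in $q-1$ and found that the Breit-Wigner distribution acquires a factor
$1-X$. They proposed looking for $X$ in accelerator data, subject to an
error analysis. The first-order treatment was continued in \cite{zrpf},
which asks how the linear and the nonlinear equation can be told apart.

These works do not bound the error of the first-order line shape. Nor do
they determine whether the signal survives a refit of the position, the
width and the detector resolution. Our goal is to settle both points for
all widths. With $\eps=q-1$ and $Q=\Re(p)/\Im(p)$, we obtain three results.

\begin{enumerate}
\item An explicit line shape has relative error $O(\eps)$, uniformly in
the momentum and in $p$. For $Q\ge1$ its error is also $O(\eps^2Q^2)$.
The first-order formula has error $O(\eps^2Q^4)$ and becomes negative
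for large $Q$ (Section 3).
\item The sharpness of a q-Breit-Wigner peak has a ceiling that depends
only on $q$. This holds on the whole range $1<q<5$ in which the states
can be normalized (Section 4).
\item For $Q\ge1$ and $\eps Q^2\le1$, the observable signal has size
$\eps Q^2$ if the resolution is known. It drops to $\eps Q+\eps^3Q^6$ if
the resolution is Gaussian of unknown width, and to $\eps Q$ if it is
only known to be symmetric. We prove matching upper and lower bounds,
and we also cover $\eps Q^2>1$ (Section 5).
\end{enumerate}

Several ideas used here come from elsewhere. Error functions are known to
describe the incomplete gamma function in its transition region
\cite{berry,temme}. What Section 3 adds is a direct estimate for the
normalized distribution, uniform in $p$ and in the momentum.
Spectroscopic tests of nonlinear quantum mechanics go back to Weinberg
\cite{weinberg}, and Vilela Mendes \cite{vilela} used the broadening of
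resonances to bound a different deformation. Tests built on the
empirical characteristic function are standard \cite{fm,hm}. So is the
use of the Hellinger distance to bound sample sizes \cite{lecam}, which
has been applied to other line shapes in \cite{counts}. To our
knowledge, results 2 and 3 have no earlier counterpart for q-Gamow
states.

\section{q-Gamow States of arbitrary width}

We set $\hbar=1$ and write $p=a+ib$, with $a\ge0$ and $b>0$. The other
signs follow by reflection and complex conjugation, which at most reverse
the momentum axis. Put
\be
\eps=q-1,\qquad n=\frac2\eps,\qquad Q=\frac ab,\qquad
\kappa=\alpha+i\beta=p\sqrt{\frac2{q+1}}.
\ee
The q-Gamow state of \cite{pr,prz} vanishes for $x<0$. For $x>0$ it is
\be\label{state}
\psi(x)=\left[1+\frac{i(1-q)px}{\sqrt{2(q+1)}}\right]^{\frac2{1-q}}
=\left(1-\frac{i\kappa x}n\right)^{-n},
\ee
and solves $-\psi''=p^2\psi^q$. It is square integrable for $1<q<5$,
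that is, for $n>1/2$. For $q<1$ it grows with $x$. Its momentum
distribution is
\be\label{defP}
P(k)=\frac{|F(k)|^2}{2\pi A^2},\qquad
F(k)=\int_0^\infty e^{-ikx}\psi\,dx,\qquad
A^2=\int_0^\infty|\psi|^2dx.
\ee
We shall compare it with the Breit-Wigner distribution
$L_p(k)=b/(\pi|k-p|^2)$.

Besides $\beta$, the state contains a second width $\gamma$. We combine
the two into a total width $W$:
\be
\gamma=\frac{|\kappa|}{\sqrt n}=|p|\sqrt{\frac{q-1}{q+1}},\qquad
W=\sqrt{\beta^2+\gamma^2}.
\ee
The relevant dimensionless parameters are
\be\label{par}
\tau=\frac{\gamma^2}{W^2}=\frac{\eps|p|^2}{2b^2+\eps|p|^2},\qquad
\eta=\frac\alpha{nW}=\frac{\eps a}{\sqrt{4b^2+2\eps|p|^2}},
\ee
together with $\nu=1/n$ and $\rho=\eta+\nu$.

Throughout, $c$ and $C$ denote positive constants independent of $q$,
$p$ and $k$, and $f\asymp g$ means $cg\le f\le Cg$. From (\ref{par}),
\be\label{rho}
\rho\le C\tau,\qquad \rho\le C\min\{\eps(1+Q),\sqrt\eps\}.
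\ee
For $Q\ge1$ we have, moreover,
\be\label{sizes}
\tau\asymp\min\{1,\eps Q^2\},\qquad
\rho\asymp\eta\asymp\min\{\eps Q,\sqrt\eps\}.
\ee
Thus $\rho$ is small for every $p$ when $q$ is near one, whereas $\tau$
need not be. We therefore expand in $\rho$ and keep all orders in $\tau$.

Rescaling $p$ only rescales $k$, so in proofs we take $W=1$. Then
$\gamma^2=\tau=1-\beta^2$. Define
\be
u=e^{-i\alpha x}\psi,\qquad y=2\beta x+\gamma^2x^2,\qquad
\theta=\int_0^xy\,dx'=\beta x^2+\frac{\gamma^2x^3}3.
\ee
Since $|1-i\kappa x/n|^2=1+\nu y$, differentiation of (\ref{state})
gives $u'/u=-(y'/2+i\eta y)/(1+\nu y)$. Hence $u=v_1$, where for
$0\le t\le1$
\be
v_t=\exp\left(-\int_0^x\lambda_t\,dx'\right),\qquad
\lambda_t=\frac{y'/2+it\eta y}{1+t\nu y}.
\ee
The derivatives in $t$ are
\be
\partial_t\lambda_t=\frac{i\eta y-\nu yy'/2}{(1+t\nu y)^2},\qquad
\partial_t^2\lambda_t=-\frac{2\nu y}{1+t\nu y}\,\partial_t\lambda_t .
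\ee
Accordingly, the Taylor polynomials of $v_t$ of degrees zero and one,
evaluated at $t=1$, are
\be\label{u01}
u_0=e^{-y/2},\qquad
u_1=u_0\left(1+\frac{y^2}{4n}-\frac{i\alpha}n\,\theta\right).
\ee

To bound the remainders, assume $q\le1.15$, so that $n>13$, and put
$Y=1+y$. Because $2\beta+\tau\ge1$ and $y'^2=4\beta^2+4\tau y$, we have
$x\le Y$ and $y'\le2Y$. It follows that $|\lambda_t|\le CY$ and
\be
|\partial_t^j\lambda_t|+\int_0^x|\partial_t^j\lambda_t|\,dx'
\le C\rho^jY^{j+1},\qquad j=1,2.
\ee
Since $(1+y/m)^m$ increases with $m$, we also have
\be
|v_t|=(1+t\nu y)^{-1/(2t\nu)}\le(1+y/13)^{-13/2}.
\ee
Using $v_t'=-\lambda_tv_t$, we obtain for $j=0,1,2$
\be
|\partial_t^jv_t|+|\partial_t^jv_t'|\le C\rho^jY^{2j+1-13/2}
\le C\rho^j(1+x)^{-3/2}.
\ee
The right side is integrable. In the norm
$\|f\|_*=\int_0^\infty(|f|+|f'|)\,dx$, Taylor's theorem thus yields
\be\label{key}
\|u_j\|_*\le C,\qquad \|u-u_j\|_*\le C\rho^{j+1},\qquad j=0,1.
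\ee

\section{Prediction: uniform q-Breit-Wigner distribution}

In this section $1<q\le1.15$. Let $F_j$, $A_j$ and $P_j$ be defined by
(\ref{defP}) with $e^{i\alpha x}u_j$ in place of $\psi$. We use the
Faddeeva function
\be
w(z)=\frac1{\sqrt\pi}\int_0^\infty e^{-t^2/4+izt}dt
=e^{-z^2}\,{\rm erfc}(-iz).
\ee
In arbitrary units,
\be
F_0=\sqrt{\frac\pi2}\,\frac1\gamma\,
w\!\left(\frac{\kappa-k}{\sqrt2\,\gamma}\right),\qquad
F_1=\left[1+\frac{y(i\partial_k)^2}{4n}
-\frac{i\alpha}n\,\theta(i\partial_k)\right]F_0,
\ee
and $A_0^2=\sqrt\pi\,w(i\beta/\gamma)/(2\gamma)$. Thus
\be\label{P0}
P_0(k)=\frac{\left|w\big((\kappa-k)/\sqrt2\gamma\big)\right|^2}
{2\sqrt\pi\,\gamma\,w(i\beta/\gamma)}.
\ee
Both $P_0$ and $P_1$ are probability densities, and $P_0$ is symmetric
about $\alpha$.

Return to $W=1$ and let $\xi=k-\alpha$. The bound
$\sup|f|\le\int|f'|$ and one integration by parts give
\be\label{ft}
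\|f\|_2\le\|f\|_*,\qquad
\left|\int_0^\infty e^{-i\xi x}f\,dx\right|\le\frac{2\|f\|_*}{1+|\xi|}.
\ee
We also need a lower bound on $F_0$. Applying (\ref{ft}) to $u_0'$ shows
that $i\xi F_0=1+O(1/|\xi|)$, uniformly in $\beta$. Moreover, $\Re F_0$
is $\pi$ times the convolution of a Lorentzian and a Gaussian. It is
therefore positive, and it is continuous in
$(\beta,\xi)\in[0,1]\times\mathbb R$. Finally,
$|u|,|u_1|\ge u_0\ge e^{-x-x^2/2}$. Hence
\be\label{low}
|F_0|\asymp\frac1{1+|\xi|},\qquad A\asymp A_0\asymp A_1\asymp1.
\ee

By (\ref{key})--(\ref{low}), $|F-F_j|\le C\rho^{j+1}|F_0|$,
$|F|+|F_1|\le C|F_0|$, and $|A-A_j|\le C\rho^{j+1}$. This proves our
first prediction: {\it for $1<q\le1.15$, every $p$ and every real $k$,}
\be\label{pred1}
\boxed{\;|P(k)-P_0(k)|\le C\rho\,P_0(k),\qquad
|P(k)-P_1(k)|\le C\rho^2P_0(k).\;}
\ee
By (\ref{rho}), the two relative errors are at most $C\sqrt\eps$ and
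$C\eps$, however narrow the resonance is. Section 5 shows that the order
of the first bound is optimal for $Q\ge1$.

\vskip3mm
We now recover the formula of \cite{prz}, with a remainder. Let
$\tau\le1/2$, so that $\beta\ge1/\sqrt2$. We expand
$e^{-\tau x^2/2}$ in (\ref{u01}) and use $\rho\le C\tau$ together with
$\kappa^2/(2n)=\tau/2-\nu\beta^2+i\eta\beta$. In the norm $\|\cdot\|_*$
this gives
\be
u=e^{-\beta x}\left(1-\frac{\kappa^2x^2}{2n}\right)+O(\tau^2).
\ee
By (\ref{ft}), uniformly in $k$,
\be
P=L_\kappa\left[1+\frac{\Re(\kappa^2)}{2n\beta^2}
+\frac2n\Re\frac{\kappa^2}{(k-\kappa)^2}+O(\tau^2)\right].
\ee
Since $\eps|p|=O(\tau)$ and $\kappa=p-\eps p/4+O(\tau^2)$, we arrive at
\be\label{first}
P=L_p\,[1-X+O(\tau^2)],
\ee
\be
X=\eps\left[\frac14+\frac{b^2-a^2}{4b^2}+\frac12\Re\frac p{k-p}
-\Re\frac{p^2}{(k-p)^2}\right].
\ee
This is the factor of \cite{prz}, except that the denominators which
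accompany $p^*$ there must be conjugated for $X$ to be real. At $k=a$ one
has $X=\eps(3Q^2/4-1)$. The first-order distribution is therefore
negative at its own peak once $\eps(3Q^2/4-1)>1$, while (\ref{pred1})
remains valid. For $q\to1$ at fixed $p$, (\ref{first}) reduces to
$P=L_p$.

\section{Prediction: maximal sharpness of a peak}

The quantity $|k|P(k)$ measures the sharpness of a peak without reference
to any fitted parameter. For $L_p$ it equals $Q/\pi$ at $k=a$, and so can
be arbitrarily large. We show that it is bounded when $q>1$.

Let $1<q<5$. Put $r=|\kappa|x/n$, $\omega=\beta/|\kappa|$ and
\be\label{J}
h=(1+2\omega r+r^2)^{1/2},\qquad J(m)=\int_0^\infty h^{-m}dr.
\ee
Then $|\psi|=h^{-n}$, $|\psi'|=|\kappa|h^{-n-1}$ and
$A^2=nJ(2n)/|\kappa|$.

We begin with a bound valid for all these $q$. Apply
$\sup|f|^2\le\|f\|_2\|f'\|_2$ to $f(t)=e^{t/2}F(\pm e^t)$ on the real
line. The function $kF'+F/2$ is the transform of $-(x\psi'+\psi/2)$, so
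Plancherel's theorem and an integration by parts give
\be
|k|P(k)\le\frac{\|x\psi'+\psi/2\|_2}{A}
=\left(\frac{\|x\psi'\|_2^2}{A^2}-\frac14\right)^{1/2}.
\ee
Integrating the derivative of $rh^{-2n}$, we find
\be
J(2n)=2n\int_0^\infty r(\omega+r)h^{-2n-2}dr
\ge2n\int_0^\infty r^2h^{-2n-2}dr .
\ee
As $|x\psi'|=nrh^{-n-1}$, this means $\|x\psi'\|_2^2\le nA^2/2$. Thus
\be\label{crude}
|k|P(k)\le\frac12\sqrt{2n-1}.
\ee

For $n\ge4$ the constant can be improved. We multiply the two bounds
\be
|F|\le\|\psi\|_1=\frac{nJ(n)}{|\kappa|},\qquad
|kF|\le1+\|\psi'\|_1\le1+nJ(n).
\ee
Using (\ref{J1}) and (\ref{J2}) of the Appendix, we obtain
\be
2\pi|k|P(k)\le\frac{J(n)+nJ(n)^2}{J(2n)}
\le\frac{2n-1}{n-1}+\frac{n\sqrt{\pi n}}{n-2}
\le\sqrt{\pi n}+\frac73+2\sqrt\pi .
\ee
Now $7/3+2\sqrt\pi<2\pi$, so $|k|P\le1+\sqrt n/(2\sqrt\pi)$. For $n\le4$
the same inequality follows from (\ref{crude}). This proves our second
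prediction: {\it for $1<q<5$, every $p$ and every $k\ne0$,}
\be\label{pred2}
\boxed{\;|k|P(k)\le M(q):=\frac1{\sqrt{2\pi(q-1)}}+1.\;}
\ee

The leading constant is optimal. Indeed, when $b\to0$ at fixed $a>0$,
(\ref{P0}) gives
$\alpha P_0(\alpha)\to\sqrt n/(2\sqrt\pi)=(2\pi\eps)^{-1/2}$. By
(\ref{pred1}), therefore,
\be
\sup_{p,\,k}\,|k|P(k)=\frac1{\sqrt{2\pi(q-1)}}+O(1),\qquad q\to1.
\ee

According to (\ref{pred2}), a line that reaches $|k|P(k)=S>1$ can come
from a q-Gamow state only if
\be
q-1\le\frac1{2\pi(S-1)^2}.
\ee
For $q=1.15$, no peak is as sharp as a Breit-Wigner peak with $Q=6.4$.
A peak as sharp as one with $Q=10^4$ requires $q-1<1.6\times10^{-8}$.
The bound is stable under smearing: if independent measurement errors are
at most $\Delta$ in size, the observed density at $k>\Delta$ is at most
$M(q)/(k-\Delta)$, whatever their distribution. For $q\to1$ the ceiling
diverges, as it must.

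\section{Prediction: number of events needed}

Let $1<q\le2$ and $Q\ge1$. The latter says that the energy
$\Re(p^2)/2m$ is nonnegative. Events are drawn independently from
$P_\sigma=P*g_\sigma$, where $g_\sigma$ is a centered Gaussian of
variance $\sigma^2\ge0$. We assume $\sigma\le\Sigma W$ for a fixed number
$\Sigma$, on which the constants may now depend.

To establish $q>1$ one must exclude the conventional explanations. We
consider three nested families of them:
\begin{itemize}
\item ${\cal N}_1$: all $L_{\tilde p}*g_\sigma$, with $\tilde p$ free
(known resolution);
\item ${\cal N}_2$: all Voigt profiles $L_{\tilde p}*g_{\tilde\sigma}$,
with $\tilde p$ and $\tilde\sigma\ge0$ free;
\item ${\cal N}_3$: all densities symmetric about some point. These
include a Breit-Wigner line seen with any symmetric resolution.
\end{itemize}
Let $d(P,\tilde P)=\|\sqrt P-\sqrt{\tilde P}\|_2$ be the Hellinger
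distance, and let $d_j$ be the infimum of $d(P_\sigma,\tilde P)$ over
$\tilde P\in{\cal N}_j$. Let $N_j$ be the least number of events for
which some test separates $P_\sigma$ from every member of ${\cal N}_j$,
with both error probabilities at most $5\%$. We shall prove that
$d_j\asymp\delta_j$ and $N_j\asymp\delta_j^{-2}$, where
\be
\delta_1=\tau,\qquad\delta_2=\eta+\tau^3,\qquad\delta_3=\eta .
\ee

Again $W=1$. For $s\ge0$, the characteristic function of $k-\alpha$
under $P$ is
\be\label{chi}
\chi(s)=A^{-2}\int_0^\infty u(x+s)u^*(x)\,dx .
\ee
Let $Z$ be a random variable with density $e^{-y}/A_0^2$ on $(0,\infty)$.
The characteristic function belonging to $P_0$ is then
\be
\chi_0(s)=e^{\ell(s)}=e^{-\beta s-\tau s^2/2}\,E[e^{-\tau sZ}].
\ee
Let $m_1(s)$, $m_2(s)$ and $m_3(s)$ be the mean, variance and third
central moment of the density proportional to $e^{-y-\tau sx}$. Then
\be\label{ell}
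\ell'(0)=-\beta-\tau m_1(0),\qquad\ell''=-\tau+\tau^2m_2,\qquad
\ell'''=-\tau^3m_3 .
\ee
A free pole can absorb the linear term of $\ell$, and a free Gaussian
resolution can absorb the quadratic one. This is why $\tau^3$ appears in
$\delta_2$.

We need two facts about these moments. First, the density just defined
is smooth and decreasing. By Khinchin's representation \cite{feller}, it
is the law of a product $UV$ of independent variables, with $U$ uniform
on $(0,1)$ and $V>0$ not constant. Hence
\be\label{m3}
m_3=\tfrac14E[V^3]-\tfrac12E[V]E[V^2]+\tfrac14E[V]^3
=\tfrac14E\big[V(V-E[V])^2\big]>0.
\ee
By continuity, $m_3\ge c$ for $\beta\in[0,1]$ and $s\in[0,3]$. Second, if
$\tau\le1/2$, this law is stochastically smaller than the exponential law
of rate $2\beta\ge\sqrt2$. For all $s\ge0$ we then have
\be\label{m2}
m_1\le1,\qquad m_2\le1,\qquad m_3\le C,\qquad\ell''\le-\tau/2 .
\ee

\subsection*{Upper bounds on the distances}

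Convolution does not increase $d$, so it suffices to take $\sigma=0$.
For $q>1.15$ all $\delta_j\ge c$, and there is nothing to prove because
$d\le\sqrt2$. For $q\le1.15$, (\ref{pred1}) and (\ref{sizes}) give
$d(P,P_0)\le C\eta$. Since $P_0$ is symmetric, $d_3\le C\eta$.

For $d_1$ and $d_2$ we may likewise assume $\tau\le1/2$. Then
(\ref{first}) gives $P=L_p[1+O(\tau)]$, so $d_1\le C\tau$. Next, let $G$
be the Voigt profile centered at $\alpha$ with
\be
\ln\chi_G(s)=\ell'(0)s+\tfrac12\ell''(0)s^2,\qquad s\ge0.
\ee
It exists because $\ell'(0)$ and $\ell''(0)$ are negative. By
(\ref{ell})--(\ref{m2}), $\chi_0=\chi_Ge^R$ with
$-C\tau^3s^3\le R\le0$ and $|R'|\le C\tau^3s^2$. Thus
\be
|\chi_0-\chi_G|+|\chi_0'-\chi_G'|\le C\tau^3(1+s)^4e^{-s/\sqrt2}.
\ee
The difference $\chi_0-\chi_G$ extends to an even continuous function.
From (\ref{low}) and Plancherel's theorem,
\be
d(P_0,G)^2\le\int\frac{(P_0-G)^2}{P_0}\,dk
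\le C\int(1+\xi^2)(P_0-G)^2d\xi\le C\tau^6 .
\ee
The triangle inequality now gives $d_2\le C(\eta+\tau^3)$.

\subsection*{Lower bounds on the distances}

For a characteristic function $f$, define
\begin{align}
D_1&=f(2)-e^{-\sigma^2}f(1)^2,\\
D_2&=|f(3)|\,|f(1)|^3-|f(2)|^3,\\
D_3(s)&=\Im\big[f(2s)f^*(s)^2\big].
\end{align}
Substitution shows that $D_j$ vanishes on ${\cal N}_j$. A shift of the
momentum origin does not change $|D_j|$. On $P_\sigma$, the three
quantities equal $e^{-2\sigma^2}$, $e^{-6\sigma^2}$ and
$e^{-3\sigma^2s^2}$ times their values for $\sigma=0$.

Suppose first that $q\le1.15$. By (\ref{key}), $\chi=\chi_0+O(\eta)$,
and $\chi_0\ge c$ on $[0,3]$. The mean value theorem, with
(\ref{ell})--(\ref{m2}), gives
\[
\ell(2)-2\ell(1)\le-\tau/2\quad(\tau\le1/2),\qquad
\ell(3)-3\ell(2)+3\ell(1)\le-c\tau^3 .
\]
Consequently, on $P_\sigma$,
\be\label{D12}
|D_1|\ge c\tau-C\eta\quad(\tau\le1/2),\qquad|D_2|\ge c\tau^3-C\eta .
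\ee

For $D_3$ we insert $u=u_1+O(\eta^2)$ in (\ref{chi}). For $0\le s\le2$,
\be
\chi(s)=\chi_0(s)\,[1+\nu B(s)-i\eta\Phi(s)]+O(\eta^2).
\ee
Here $B$ is real and bounded, and $\Phi(s)$ is the mean of
$\theta(x+s)-\theta(x)$ with weight $u_0(x+s)u_0(x)$. In the variable
$z=x+s/2$ this weight is proportional to $e^{-y(z)}$, and the difference
equals $sy(z)+\tau s^3/12$. Therefore
\be
\Phi(2)-2\Phi(1)=2E[y(Z)\,|\,Z>1]-2E[y(Z)\,|\,Z>1/2]+\frac\tau2 .
\ee
This is positive, because $y$ is strictly increasing, and it is
continuous in $\beta\in[0,1]$. Hence $|D_3(1)|\ge c\eta-C\eta^2$. As
$\eta\le n^{-1/2}$, there is a constant $n_0$ such that
\be\label{D3}
|D_3(1)|\ge c\eta\qquad(n\ge n_0).
\ee

There remains the range $2\le n\le n_0$, where all $\delta_j\asymp1$.
Including the limit $b=0$, the parameters $(n,\arg\kappa,\sigma)$ then
form a compact set. We claim that $D_3(s)$ does not vanish identically at
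any of its points. The function
\be
\Psi(s)=A^{-2}\int_0^\infty\psi(x+s)\psi^*(x)\,dx
\ee
is analytic for $s>0$. Its phase $\phi$ satisfies $\phi(0)=0$ and
\be
k_0:=\phi'(0^+)=A^{-2}\int_0^\infty\frac{\alpha|\psi|^2}{1+\nu y}\,dx>0.
\ee
If $D_3\equiv0$, then $\phi(2s)=2\phi(s)$ for small $s$. Iteration gives
$\phi(s)=k_0s$ there, and by analyticity $e^{-ik_0s}\Psi(s)$ is real for
all $s>0$. On the other hand, dominated convergence gives
\be
\lim_{s\to\infty}s^n\Psi(s)=A^{-2}\left(-\frac{i\kappa}n\right)^{-n}F(0)^*,
\qquad F(0)=\frac{in}{(n-1)\kappa}\ne0 .
\ee
This is a contradiction, and the claim follows. Thus $\sup_s|D_3(s)|$,
evaluated on $P_\sigma$, is positive and lower semicontinuous on a
compact set. It is therefore at least $c$.

We combine this with (\ref{D12}) and (\ref{D3}), recalling that the
families are nested and that $\tau\le4\tau^3$ when $\tau>1/2$. For each
$j$, one of the quantities $D_1$, $D_2$, $D_3(s)$, call it $D$, satisfies
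\be\label{witness}
D=0\ \mbox{ on }{\cal N}_j,\qquad|D(P_\sigma)|\ge c\delta_j .
\ee
Now $D$ is a Lipschitz function of at most three values of $f$. By
(\ref{H1}), these values differ by at most $2d$ between two densities.
Hence $d_j\ge c\delta_j$.

\subsection*{The number of events}

By (\ref{H2}), every test with the required error probabilities needs
$N\ge0.81\,d_j^{-2}\ge c\delta_j^{-2}$ events.

Conversely, evaluate the $D$ of (\ref{witness}) on the empirical
characteristic function $N^{-1}\sum_le^{isk_l}$. Reject ${\cal N}_j$ when
the result exceeds $|D(P_\sigma)|/2$ in modulus. Under any distribution,
each empirical value has mean square error at most $1/N$. Chebyshev's
inequality then bounds both error probabilities by $C/(N\delta_j^2)$, so
$C\delta_j^{-2}$ events suffice.

With (\ref{sizes}), this proves our third prediction: {\it for
$1<q\le2$, $Q\ge1$ and $\sigma\le\Sigma W$,}
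\be\label{pred3}
\boxed{\;
\begin{aligned}
N_1^{-1/2}&\asymp d_1\asymp\min\{1,\ \eps Q^2\},\\
N_2^{-1/2}&\asymp d_2\asymp\min\{1,\ \eps Q+\eps^3Q^6\},\\
N_3^{-1/2}&\asymp d_3\asymp\min\{\sqrt\eps,\ \eps Q\}.
\end{aligned}\;}
\ee
The lower bounds on $N_j$ did not use $\sigma\le\Sigma W$, and so hold
for every $\sigma$. For a large number $N$ of events, the smallest
detectable $q-1$ has the following order.

\begin{center}
\begin{tabular}{ll}
\hline
Detector resolution & Smallest detectable $q-1$\\
\hline
Gaussian, known width & $Q^{-2}N^{-1/2}$\\
Gaussian, unknown width & $\min\{Q^{-1}N^{-1/2},\ Q^{-2}N^{-1/6}\}$\\
Only known to be symmetric & $\max\{Q^{-1}N^{-1/2},\ N^{-1}\}$\\
\hline
\end{tabular}
\end{center}

\nd For $Q=10^3$ and $N=10^6$ these scales are $10^{-9}$, $10^{-7}$ and
$10^{-6}$. For $q\to1$ at fixed $p$, every $N_j$ grows as $(q-1)^{-2}$.

\section{Conclusions}

The first-order signature of \cite{prz} is controlled by $(q-1)Q^2$ and
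breaks down when this number is of order one. Eq. (\ref{pred1}) gives a
line shape that is accurate for all widths. Eq. (\ref{pred2}) shows that
q-Gamow peaks cannot be arbitrarily sharp. In particular, the value
$q\simeq1.15$ found in hadron spectra cannot describe a narrow resonance
in this model.

Our main result is (\ref{pred3}), which fixes the statistical cost of
detecting a q-Gamow state. For a narrow line, the terms of orders
$(q-1)Q^2$ and $(q-1)^2Q^4$ can be imitated by a Gaussian resolution.
What remains is a term of order $(q-1)^3Q^6$, together with an asymmetry
that no symmetric resolution can produce.

These statements concern the model of \cite{pr,prz}: an isolated line in
one dimension, without background. The constant in (\ref{pred2}) is
explicit. Those in (\ref{pred1}) and (\ref{pred3}) are uniform but have
not been evaluated. No experimental data have been analyzed.

\appendix
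\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

\subsection*{Review on the Hellinger distance}

The following facts are standard \cite{lecam}. The Cauchy-Schwarz
inequality gives
\be\label{H1}
\|P-\tilde P\|_1\le2d(P,\tilde P).
\ee
It also shows that $\int\sqrt{P\tilde P}=1-d^2/2$ does not decrease when
both densities are convolved with the same probability law. For $N$
independent events the squared distance is
$2[1-(1-d^2/2)^N]\le Nd^2$. By (\ref{H1}), the rejection probabilities
$\pi_P$ and $\pi_{\tilde P}$ of any test therefore satisfy
\be\label{H2}
|\pi_P-\pi_{\tilde P}|\le\sqrt N\,d(P,\tilde P).
\ee

\subsection*{Bounds on the integrals $J(m)$}

Let $n\ge4$ and $0\le\omega\le1$. The function $h(r)$ of (\ref{J}) is
increasing and convex, so $dr/dh$ is nonincreasing in $h$. The
substitution $h=t^{-1/(m-1)}$ gives
\be
(m-1)J(m)=\int_0^1\frac{dr}{dh}\Big|_{h=t^{-1/(m-1)}}dt,
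\ee
which is nondecreasing in $m$. Hence
\be\label{J1}
\frac{J(n)}{J(2n)}\le\frac{2n-1}{n-1}.
\ee

Next, let $E_m$ denote the mean with weight $h^{-m}$, and put $g=r/h^2$.
Then
\be\label{dJ}
\partial_\omega\ln\frac{J(n)^2}{J(2n)}=-2n\,(E_n[g]-E_{2n}[g]).
\ee
The function $g$ increases on $(0,1)$ and is invariant under $r\to1/r$.
Folding $(1,\infty)$ onto $(0,1)$ turns the weight $h^{-m}$ into
$(1+r^{m-2})h^{-m}$. The ratio of the folded weights for $m=2n$ and $m=n$
is $\Lambda=h^{-n}(1+r^{2n-2})/(1+r^{n-2})$. With
$\mu_j=r^j/(1+r^j)$,
\be
\frac{r\Lambda'}\Lambda=(2n-2)\mu_{2n-2}-(n-2)\mu_{n-2}
-n\,\frac{r(\omega+r)}{h^2}.
\ee
On $(0,1)$ we have $r(\omega+r)/h^2\ge\mu_2$, and $\mu_j$ decreases with
$j$. Since $2n-2=(n-2)+n$, it follows that $\Lambda'\le0$. An increasing
and a decreasing function have nonpositive covariance, so
$E_{2n}[g]\le E_n[g]$. By (\ref{dJ}), $J(n)^2/J(2n)$ is largest at
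$\omega=0$.

At $\omega=0$, $J(m)=\int_0^{\pi/2}\cos^{m-2}\varphi\,d\varphi$ decreases
with $m$ and obeys Wallis' relation $J(m)J(m+1)=\pi/[2(m-1)]$. Thus
$J(n)^2\le\pi/[2(n-2)]$ and $J(2n)^2\ge\pi/(4n)$. We conclude that, for
every $\omega\in[0,1]$,
\be\label{J2}
\frac{J(n)^2}{J(2n)}\le\frac{\sqrt{\pi n}}{n-2}.
\ee

\begin{thebibliography}{99}
\bibitem{tsallis} C. Tsallis, {\it Introduction to Nonextensive
Statistical Mechanics} (Springer, New York, 2009).
\bibitem{nrt} F. D. Nobre, M. A. Rego-Monteiro and C. Tsallis,
Phys. Rev. Lett. {\bf 106} (2011) 140601.
\bibitem{pr} A. Plastino and M. C. Rocca, Nucl. Phys. A {\bf 948} (2016)
19; arXiv:1511.04010.
\bibitem{prz} A. Plastino, M. C. Rocca and D. J. Zamora, Nucl. Phys. A
{\bf 955} (2016) 16; arXiv:1604.06910.
\bibitem{zrpf} D. J. Zamora, M. C. Rocca, A. Plastino and G. L. Ferri,
Entropy {\bf 19} (2017) 21; arXiv:1611.02083.
\bibitem{berry} M. V. Berry, Proc. R. Soc. Lond. A {\bf 422} (1989) 7.
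\bibitem{temme} N. M. Temme, Methods Appl. Anal. {\bf 3} (1996) 335;
arXiv:math/9603218.
\bibitem{weinberg} S. Weinberg, Phys. Rev. Lett. {\bf 62} (1989) 485.
\bibitem{vilela} R. Vilela Mendes, {\it Searching for the
deformation-stability fundamental length (or fundamental time)},
arXiv:1111.5576.
\bibitem{fm} A. Feuerverger and R. A. Mureika, Ann. Statist. {\bf 5}
(1977) 88.
\bibitem{hm} M. Hu\v{s}kov\'a and S. G. Meintanis, Tatra Mt. Math. Publ.
{\bf 39} (2008) 225.
\bibitem{lecam} L. Le Cam, Ann. Statist. {\bf 1} (1973) 38.
\bibitem{counts} {\it Count thresholds for discriminating Kubo, exchange
and anharmonic dephasing from spontaneous line shapes},
arXiv:2612.37552.
\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory
and Its Applications}, Vol. II, 2nd ed. (Wiley, New York, 1971),
Sec. V.9.
\end{thebibliography}

\end{document}
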